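\documentclass[envcountsame, runningheads]{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{framed}

\newcommand{\chion}{\chi_{ON}}
\newcommand{\pw}{{\sf pw}}
\newcommand{\tw}{{\sf tw}}

\begin{document}
\title{A Short Proof of the Pathwidth Bound for Conflict-free Coloring on Open Neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Pathwidth Bound for Conflict-free Coloring}
\institute{}
\maketitle

\begin{abstract}
A vertex coloring of a graph $G$ is conflict-free on open neighborhoods (a CFON coloring) if each vertex sees some color exactly once among its neighbors. The fewest colors with which this can be done is written $\chion(G)$. Bhyravarapu and Kalyanasundaram [WG 2020] proved that $\chion(G)\le\lfloor\frac53(\pw(G)+1)\rfloor$, where $\pw(G)$ is the pathwidth of $G$. This note contains the following:
\begin{itemize}
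\item We reprove their theorem from the definitions, using three greedy steps. The proof gives the stronger bound $\chion(G)\le\pw(G)+2$.
\item For triangle-free graphs we obtain $\chion(G)\le\pw(G)+1$, which is attained for every positive value of the pathwidth.
\item Both proofs remain valid with treewidth in place of pathwidth.
\end{itemize}
\end{abstract}

\section{Introduction}

A proper coloring asks the two ends of each edge to differ. A conflict-free coloring asks instead that each neighborhood contain a color that is not repeated in it. The notion goes back to Even, Lotker, Ron and Smorodinsky~\cite{even}, who used it to model frequency assignment: a receiver can listen to a station when no other station in range uses the same frequency. The survey~\cite{survey} describes later developments. We consider open neighborhoods in graphs, and we require every vertex to be colored.

\begin{definition}[Conflict-Free Coloring]
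A map $C:V(G)\to\{1,\dots,q\}$ is a \emph{CFON coloring} of $G$ if each vertex $v$ has a neighbor $w$ such that no other neighbor of $v$ has the color $C(w)$. We call $w$ a \emph{uniquely colored neighbor} of $v$. The least $q$ for which such a map exists is $\chion(G)$.
\end{definition}

Bodlaender, Kolay and Pieterse~\cite{bkp} proved that $\chion(G)\le 2\tw(G)+1$, where $\tw(G)$ is the treewidth. For pathwidth, Bhyravarapu and Kalyanasundaram~\cite{bk} (see also~\cite{bkm}) lowered this to $\lfloor\frac53(\pw(G)+1)\rfloor$. Their proof first converts the path decomposition to a ``semi-nice'' form. It then chooses two colors per vertex by priority rules, and bounds the ``expensive subsets'' of the bags by a three-case analysis.

\subsection{Our Results and Discussion}

\begin{enumerate}
\item In Section~\ref{sec:pw}, we prove that $\chion(G)\le\pw(G)+2$, which implies the theorem of~\cite{bk} for every pathwidth. We choose an inclusion-maximal set of vertices, then an inclusion-maximal matching, and then color intervals greedily. The decomposition is used as given, and no earlier result is needed.

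The closest argument is the one for planar graphs in~\cite[Section~6]{bk}. It spends one color on a maximal set of vertices at pairwise distance at least three, properly colors a minor on the neighbors of that set, and leaves the other vertices uncolored. Distance-three sets and the contraction device come from Abel et al.~\cite{abel}; a general form of the device appears in~\cite{jls}. Although~\cite{bk} does not draw this conclusion, that argument gives $\pw(G)+3$ colors, which is enough for the pathwidth theorem when $\pw(G)\ge2$. Our Steps~1 and~3 adapt these ideas. The matching in Step~2 makes a color for the leftover vertices unnecessary, and so covers all pathwidths at once.

Huang, Guo and Yuan~\cite{hgy} obtained five colors for planar graphs and four for outerplanar graphs (see the account in~\cite{flrs}). As we recall it, their theorem gives $q+1$ colors whenever every minor of $G$ is properly $q$-colorable. That statement implies the bound $\pw(G)+2$, so what we offer here is the proof, and we claim no priority for the bound. We did not have access to the text of~\cite{hgy} and have not compared the two arguments. Matchings are also central to the four-color bound for planar graphs of Hlin\v{e}n\'y and M\'alik~\cite{hm}, which rests on a refined Gallai--Edmonds decomposition. Our proof needs no matching theory.

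\item In Section~\ref{sec:tf}, we show that $\pw(G)+1$ colors suffice for triangle-free graphs, and that this is tight. Hence the bound of Section~\ref{sec:pw} is within one color of the best possible.

\item In Section~\ref{sec:tw}, we carry both bounds over to treewidth. An extension of the pathwidth bound to treewidth was asked for in~\cite{bk}. We do not know whether $\tw(G)+1$ colors suffice for all graphs.
\end{enumerate}

\section{Preliminaries}

All graphs are finite, simple and nonempty. They have no isolated vertices, since such a vertex cannot have a uniquely colored neighbor. We write $N(v)$ for the set of neighbors of $v$, $G[S]$ for the subgraph induced by $S$, and $[q]$ for $\{1,\dots,q\}$. A nonempty set $S\subseteq V(G)$ is \emph{connected} if $G[S]$ is connected. The word \emph{maximal} always refers to inclusion.

\section{Pathwidth}\label{sec:pw}

\begin{theorem}[Main Pathwidth Result]\label{thm:main}
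Every graph $G$ without isolated vertices satisfies
\[
\chion(G)\;\le\;\pw(G)+2\;\le\;\left\lfloor\tfrac53(\pw(G)+1)\right\rfloor .
\]
\end{theorem}

\begin{definition}[Path Decomposition]
A \emph{path decomposition} of $G$ is a sequence $(X_1,\dots,X_s)$ of subsets of $V(G)$, called \emph{bags}, in which the bags containing any one vertex form a nonempty consecutive run, and any two adjacent vertices share a bag. Its \emph{width} is $\max_p|X_p|-1$. The \emph{pathwidth} $\pw(G)$ is the least width of a path decomposition of $G$.
\end{definition}

The decomposition enters only through the following standard fact. Its short proof is in Section~\ref{sec:groups}.

\begin{lemma}\label{lem:groups}
Fix a path decomposition of $G$ of width $k$, and a partition of $V(G)$ into connected sets, called \emph{groups}. The groups can be colored from $[k+1]$ so that any two groups meeting a common bag get different colors. In particular, two groups joined by an edge get different colors.
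\end{lemma}

\noindent\textbf{Algorithm.} Let $k=\pw(G)$. We color $G$ as follows.

\begin{framed}
\noindent\textbf{Step 1.} Choose a maximal set $Z\subseteq V(G)$ such that the sets $N(z)$, $z\in Z$, are pairwise disjoint. Let $A$ be the union of these sets, and let $B=V(G)\setminus A$.

\smallskip
\noindent\textbf{Step 2.} Choose a maximal matching of $G[B]$. The two ends of each matching edge form a group. Each vertex of $A$ starts a group of its own, and each unmatched vertex of $B$ joins the group of one of its neighbors in $A$.

\smallskip
\noindent\textbf{Step 3.} Color the groups from $[k+1]$ by Lemma~\ref{lem:groups}, and give each vertex the color of its group. Then recolor the vertices of $Z$ with $k+2$.
\end{framed}

\begin{proof}[of Theorem~\ref{thm:main}]
Step~2 can be carried out because every vertex $v$ has a neighbor in $A$. Indeed, if $v\in Z$ then $\emptyset\neq N(v)\subseteq A$, and if $v\notin Z$ then $N(v)$ meets $A$ by the maximality of $Z$. The groups are connected and partition $V(G)$, so Lemma~\ref{lem:groups} applies in Step~3.

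A vertex of $A$ has exactly one neighbor in $Z$, so it sees the color $k+2$ exactly once.

A vertex $v\in B$ has no neighbor in $Z$, so all its neighbors keep the colors of their groups. Exactly one neighbor $w$ of $v$ lies in the group of $v$. If $v$ is matched, $w$ is its partner. If $v$ is unmatched, $w$ is the vertex of $A$ that started the group, since no two unmatched vertices of $B$ are adjacent. Every other neighbor of $v$ lies in a different group, joined to the group of $v$ by an edge, and so its color differs from that of $w$. Thus $w$ is a uniquely colored neighbor of $v$.

Hence $\chion(G)\le k+2$. Finally, $G$ has an edge, so $k\ge1$ and $3(k+2)\le5(k+1)$. As $k+2$ is an integer, it is at most $\lfloor\frac53(k+1)\rfloor$.
\qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:groups}}\label{sec:groups}

For a connected set $P$, let $\ell(P)$ be the index of the first bag that meets $P$. The bags meeting $P$ are consecutive, because this is true of each vertex of $P$ and adjacent vertices share a bag. So for connected sets $P$ and $Q$:
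\begin{equation}\label{eq:first}
\text{if $P$ and $Q$ meet a common bag and $\ell(P)\le\ell(Q)$, then $P$ meets $X_{\ell(Q)}$.}
\end{equation}
Color the groups in nondecreasing order of $\ell$. When we reach a group $Q$, every previously colored group that shares a bag with $Q$ meets $X_{\ell(Q)}$, by~\eqref{eq:first}. This bag has at most $k$ vertices outside $Q$, and the groups are disjoint. Hence there are at most $k$ such groups, and some color in $[k+1]$ is left for $Q$.
\qed

\medskip
The proof of Theorem~\ref{thm:main} is now complete. The remaining sections are supplements.

\section{Triangle-free Graphs}\label{sec:tf}

\begin{theorem}\label{thm:tf}
If $G$ is triangle-free and has no isolated vertices, then $\chion(G)\le\pw(G)+1$.
\end{theorem}

The subdivided clique, used as a lower bound example in~\cite{bkp,bk}, shows that this is tight. For $n\ge2$, let $K_n^*$ have vertices $v_1,\dots,v_n$ and, for each $i<j$, a vertex $s_{ij}$ adjacent only to $v_i$ and $v_j$. This graph is bipartite. The two neighbors of $s_{ij}$ must get different colors, so $\chion(K_n^*)\ge n$.

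To bound its pathwidth, put $W=\{v_1,\dots,v_{n-1}\}$ and $W'=\{v_2,\dots,v_n\}$. List the bags $W\cup\{s_{ij}\}$ for $i<j<n$, then $W\cup\{s_{1n}\}$, and then $W'\cup\{s_{in}\}$ for $i=1,\dots,n-1$. This is a path decomposition of width $n-1$. Together with Theorem~\ref{thm:tf}, it gives $\chion(K_n^*)=n=\pw(K_n^*)+1$.

\begin{proof}[of Theorem~\ref{thm:tf}]
Fix a path decomposition of width $k=\pw(G)$, and scan the vertices $v$ in nondecreasing order of $\ell(\{v\})$. If $v$ is not yet in a group, it starts one. If it also has a neighbor that is not yet in a group, we add one such neighbor to the new group. Color the groups from $[k+1]$ by Lemma~\ref{lem:groups}, and give each vertex the color of its group.

A vertex in a group of size two has its partner as a uniquely colored neighbor. Now let $\{v\}$ be a group of size one. Every group $P$ containing a neighbor of $v$ was started before $v$ was scanned, so $\ell(P)\le\ell(\{v\})$. By~\eqref{eq:first}, all these groups meet the first bag containing $v$, and so they have distinct colors. None of them contains two neighbors of $v$, since that would give a triangle. Thus the neighbors of $v$ all have distinct colors.
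\qed
\end{proof}

\section{Treewidth}\label{sec:tw}

\begin{definition}[Tree Decomposition]
A \emph{tree decomposition} of $G$ places bags at the nodes of a tree so that the bags containing any one vertex form a nonempty subtree, and any two adjacent vertices share a bag. Width is defined as before, and the least width is the \emph{treewidth} $\tw(G)$.
\end{definition}

\begin{theorem}\label{thm:tw}
Every graph $G$ without isolated vertices satisfies $\chion(G)\le\tw(G)+2$. If $G$ is also triangle-free, then $\chion(G)\le\tw(G)+1$.
\end{theorem}

\begin{proof}
Root a tree decomposition of width $\tw(G)$, and number its bags in nondecreasing order of depth. The bags meeting a connected set $P$ form a subtree, whose top bag is $X_{\ell(P)}$. Suppose that connected sets $P$ and $Q$ both meet a bag $X$, and that $\ell(P)\le\ell(Q)$. Both top bags lie on the path from the root to $X$, so $X_{\ell(Q)}$ lies between $X_{\ell(P)}$ and $X$. It therefore meets $P$, and~\eqref{eq:first} holds. The proofs above use the order of the bags only through~\eqref{eq:first}, so they apply unchanged.
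\qed
\end{proof}

Step~3 needs only a proper coloring of the minor obtained by contracting the groups. The algorithm therefore uses at most $q+1$ colors whenever every minor of $G$ is properly $q$-colorable. This recovers the bound of four colors for outerplanar graphs~\cite{bk,hgy} and, with the Four Color Theorem, the bound of five for planar graphs~\cite{hgy}.

\end{document}
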